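\documentclass[prd,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{On the regularization independence of the Lorentz-Dirac force:\\
sharp bounds on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In the comment \cite{C}, Kazinski, Lyakhovich and Sharapov defend
their derivation \cite{KLS} of the radiation reaction force in even
dimension $d$ against the criticism of Gal'tsov and Spirin
\cite{GaS}. They end with a general assertion, which can be
paraphrased as follows:

\vspace{2mm} \textit{Whichever regularization is used, including
point splitting and the flux through a world tube, the equations of
motion are those of \cite{KLS}.}

\vspace{2mm}

\noindent Their argument applies when only the Green function is
modified. Outside this class one needs a criterion of admissibility,
because a regularization can be tailored to give any finite answer
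\cite{HFT}. The traditional criterion, going back to Dirac \cite{D}
and Bhabha \cite{B}, is that the particle must lose exactly the
momentum and angular momentum that are radiated.

The strength of this criterion has been known only in low
dimensions. Kosyakov \cite{K} fixed the force in $d=6$ by momentum
balance, and Yaremko \cite{Y} treated $d=4,6$ with both laws.
Momentum balance is not enough for $d\geq 8$. This was noted in
\cite{GaS} and made quantitative by Mironov and Morozov \cite{MM},
who concluded that an explicit regularization seems unavoidable
there. Galakhov \cite{G} carried one out for every even $d$, again by
modifying the Green function, and Harte, Taylor and Flanagan
\cite{HTF} obtained the force from the motion of extended bodies.
These works compute the force, but they do not determine which other
forces the conservation laws allow.

We settle this question in every even dimension. The two balance laws
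fix the force if and only if $d\leq 8$. They fix it up to a
Lagrangian counterterm if and only if $d\leq 12$. For $d\geq 14$ there
is a non-Lagrangian ambiguity, which we describe completely and
realize by explicit regularizations. We also give a pair of balance
laws that singles out the force of \cite{KLS} in all these dimensions.

Let $d\geq 6$ be even, the case $d=4$ being classical. The signature
is $(+,-,\dots,-)$, the charge equals one in Heaviside units, a dot
denotes the derivative $\partial$ in the proper time $\tau$, and
$u=\dot x$. World lines are smooth, timelike, and straight outside a
finite interval. A \textit{local} tensor of weight $w$ is a polynomial
in $u,\dot u,\ddot u,\dots$, built with the metric and constant
coefficients, with $w$ dots in each term. A \textit{force} is a local
vector orthogonal to $u$. On dimensional grounds, the finite
self-force has weight $d-2$. A force $F$ is determined by its work,
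and we shall also need the curl of the work:
\begin{gather*}
W_F(\delta x)=\int F\cdot\delta x\,d\tau ,\\
\omega_F(\delta_1x,\delta_2x)=\delta_1W_F(\delta_2x)-\delta_2W_F(\delta_1x).
\end{gather*}
If $F$ is an Euler-Lagrange expression, then $\omega_F$ vanishes on
compactly supported variations.

The radiation is described by the oscillatory integral
$J(q)=\int u\,e^{iq\cdot x}d\tau$ on the cone $q^2=0$, $q^0>0$, with
the measure $d\mu=d^{d-1}q/[2(2\pi)^{d-1}q^0]$. The balance laws read
\begin{equation}\label{bal}
W_F(\delta x)=\mathrm{Im}\int d\mu\,\bar J\cdot\delta J .
\end{equation}
We call this condition (P) when $\delta x$ is a translation, (M) when
it is a Lorentz transformation, and (D) when it is the dilatation
$\delta x=x$. The right-hand side is then minus the radiated momentum,
angular momentum or dilatation charge. (The free Maxwell field is
scale invariant in every $d$ \cite{ENR}.) A fourth law is the balance
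of symplectic flux for compactly supported variations,
\begin{equation}
\omega_F(\delta_1x,\delta_2x)=2\,\mathrm{Im}\int d\mu\,
\delta_1\bar J\cdot\delta_2J . \tag{S}
\end{equation}
This flux appears in \cite{G} as the obstruction to an action
principle.

Two families of forces of weight $w$ enter the answer. The
\textit{Lagrangian} forces $\Phi_L$ have $W=\delta\int L\,d\tau$, with
$L$ a local scalar of weight $w-1$. The \textit{determinant} forces
are defined by
\begin{equation}\label{det}
W=\int\det\begin{pmatrix}
w_1I_1&w_2I_2&w_3I_3\\
\dot I_1&\dot I_2&\dot I_3\\
\delta I_1&\delta I_2&\delta I_3\end{pmatrix}d\tau ,
\end{equation}
where $I_j$ is a local scalar of weight $w_j$ and $w_1+w_2+w_3=w-2$.
A tangential variation adds a multiple of the second row to the third.
So (\ref{det}) is reparametrization invariant, and integration by
parts turns it into the work of a force. Finally, define integers
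$N_j$ and $m_w$ by
\begin{gather}
\sum_jN_jt^j=\prod_{a,j\geq0}(1-t^{2a+2+j})^{-1},\label{N}\\
m_w=N_{w-1}+N_{w-3}+\dots-N_w+\nu_w ,\label{m}
\end{gather}
where $\nu_w$ is the number of partitions of $w$ into even parts.

\vspace{2mm} \noindent\textbf{Theorem.} \textit{Let $F$ be a force of
weight $w=d-2$, and let $F^{LD}$ be the force of \cite{KLS}.}

(a) \textit{$F$ obeys {\rm (P)} and {\rm (M)} if and only if
$F-F^{LD}$ is a Lagrangian force plus a sum of determinant forces. It
obeys {\rm (D)} as well if and only if the Lagrangian summand
vanishes.}

(b) \textit{The numbers of free parameters in these two cases are
$m_w$ and $m_w-N_{w-1}+N_{w-2}$.}

(c) \textit{The laws {\rm (P)}, {\rm (M)} imply $F=F^{LD}$ if and only
if $d\leq8$. The laws {\rm (P)}, {\rm (M)}, {\rm (D)} do so if and
only if $d\leq12$. A nonzero sum of determinant forces is not the
Euler-Lagrange expression of any local action.}

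(d) \textit{In every even $d\geq6$, the laws {\rm (D)} and {\rm (S)}
hold if and only if $F=F^{LD}$.}

\vspace{2mm}

\noindent The numbers $N_0,\dots,N_{16}$ are 1, 0, 1, 1, 3, 3, 7, 8,
16, 20, 35, 46, 77, 102, 161, 220, 334. The free parameters are
therefore as follows; the first row is the count $\sum_{j<w}N_j-N_w$ of
\cite{MM}.
\begin{center}
\begin{tabular}{l|rrrrrrr}
$d$&\ \ 6&\ \ 8&\ 10&\ 12&\ 14&\ \ 16&\ \ 18\\ \hline
(P)&0&2&8&25&64&159&367\\
(P), (M)&0&0&1&4&12&34&88\\
(P), (M), (D)&0&0&0&0&1&9&29
\end{tabular}
\end{center}

To state the consequence for regularizations, call a force
\textit{neutral} if $\int\Phi\,d\tau=0$ and
$\int x\wedge\Phi\,d\tau=0$ on every world line. A \textit{scheme} is a
regularized self-force with an expansion
\begin{equation}\label{scheme}
F_\epsilon=\sum_{w=1}^{d-2}\epsilon^{w+2-d}F_w+o(1)
\end{equation}
in a cutoff length $\epsilon$, where $F_w$ is a force of weight $w$.
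The term $F_1$ is necessarily a multiple of $\dot u$ and renormalizes
the mass. The scheme is \textit{conservative} if the other divergent
terms are neutral and $F_{d-2}$ obeys (P) and (M).

\vspace{2mm} \noindent\textbf{Corollary.} \textit{All conservative
schemes have the finite part $F^{LD}$ if and only if $d\leq8$. They all
give the equations of \cite{KLS} up to Lagrangian counterterms if and
only if $d\leq12$. For each even $d\geq14$ there are conservative
schemes, obeying {\rm (D)} too, whose finite part differs from
$F^{LD}$ by a non-Lagrangian force. There are also ones whose
$1/\epsilon$ divergence no counterterm can cancel.}

\vspace{2mm}

We begin the proof by recalling $F^{LD}$ and checking that it obeys all
four laws. Put $n=d/2-1$ and $c=\pi^{-n}/2$. The retarded Green
function is $c\,\theta(X^0)\delta^{(n-1)}(X^2)$. In the field strength
replace $\delta^{(n)}(z)$ by $\epsilon^{-d}h(z/\epsilon^2)$, where $h$
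is smooth and rapidly decreasing on $z\geq0$, and
\begin{equation}\label{mom}
\int_0^\infty z^jh(z)\,dz=(-1)^nn!\,\delta_{jn},\qquad 0\leq j\leq n .
\end{equation}
Up to the unit of charge, the choice of \cite{KLS,C} is
$h=(-\partial_a)^n(e^{-z/a}/a)/n!$ at $a=1$. The field at a point $y$,
contracted with $u=u(\tau)$, is
\begin{equation}\label{Fy}
\frac{2c}{\epsilon^{d}}\int_{X^0>0}\!h\Big(\frac{X^2}{\epsilon^2}\Big)
\big[X(u\cdot u')-u'(X\cdot u)\big]ds ,
\end{equation}
with $X=y-x(\tau-s)$ and $u'=u(\tau-s)$. At $y=x(\tau)$ use the
variable $\sigma=s\sqrt{X^2/s^2}$ and write
$[\,\cdots]\,ds=f(\sigma)d\sigma$. The Taylor series of $f$ is
$\sum_{w\geq1}f_w\sigma^{w+1}$, where $f_w$ is a force of weight $w$.
This gives (\ref{scheme}) with
\[
F_w=c\,f_w\int_0^\infty z^{w/2}h\,dz ,\qquad
F^{LD}=(-1)^nn!\,c\,f_{d-2}.
\]
By (\ref{mom}) the divergent terms of even weight vanish. Those of odd
weight are unchanged if the integral over $s>0$ is replaced by half the
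integral over all $s$. The latter is the variation of a Fokker action,
so these terms are Lagrangian \cite{KLS,G}.

For $y$ near $x(\tau)$, the Morse lemma extends $\sigma$ smoothly so
that $X^2=\sigma^2-r^2$, where $r$ is the distance from $y$ to the
world line. Half the difference of the unregularized retarded and
advanced expressions is
\begin{multline*}
c\int\mathrm{sgn}\,\sigma\;\delta^{(n)}(\sigma^2-r^2)f(\sigma,y)\,d\sigma\\
=c\Big(-\frac{\partial}{\partial r^2}\Big)^n\frac{f(r,y)-f(-r,y)}{2r},
\end{multline*}
where the derivative acts on the explicit $r$ only. This tends to
$F^{LD}$ as $y\to x(\tau)$. Half the difference of the two Green
functions equals $\int d\mu\sin(q\cdot X)$. Hence $F^{LD}$ is the
Lorentz force of the potential
$\mathrm{Im}\int d\mu\,e^{iq\cdot y}\bar J$. This potential is smooth,
since $J$ is $O(1/q^0)$ at small $q^0$ and decreases rapidly at large
$q^0$. For compactly supported $\delta x$ we have
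\[
\delta J=i\int\big[(q\cdot\delta x)u-(q\cdot u)\delta x\big]
e^{iq\cdot x}d\tau ,
\]
so $F^{LD}$ obeys (\ref{bal}) for all such $\delta x$. Taking the curl
gives (S).

For a Poincar\'e or dilatation generator, multiply $\delta x$ by a
smooth cutoff $\chi(\tau/R)$. On the straight ends the bracket above is
affine in $\tau$. Integrating by parts $l\geq2$ times bounds $\delta J$
by $C_l(q^0)^{1-l}$ uniformly in $R\geq1$, and $l=3$ gives pointwise
convergence as $R\to\infty$. Since $d\mu/(q^0)^2$ is integrable at the
origin for $d\geq6$, dominated convergence yields (P), (M) and (D).

Thus $F$ obeys (P) and (M) exactly when $F-F^{LD}$ is neutral. We now
classify the neutral forces of every weight $2\leq w\leq d-2$. Take a
Fermi-Walker frame $u,e_1,\dots,e_{d-1}$ with
\[
\dot u=k_ie_i,\qquad \dot e_i=k_iu,\qquad e_i\cdot e_j=-\delta_{ij}.
\]
The vector $\bm k(\tau)\in\mathbb R^{d-1}$ is an arbitrary smooth
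function of compact support; products of bold vectors are Euclidean.
The frame components of local tensors are precisely the
$O(d-1)$-covariant polynomials in the derivatives $\bm k^{(a)}$, which
have weight $a+1$.

Scalars are polynomials in the products
$\bm k^{(a)}\cdot\bm k^{(b)}$, $a\leq b$. Up to weight $d-2$ these
involve at most $d-3$ vectors. They are therefore algebraically
independent, even if $\bm k$ is confined to a subspace
$\mathbb R^{d-3}$. Put
\[
\kappa_a=\bm k^{(a)}\cdot\bm k^{(a)} .
\]
For $j\geq1$, the derivative $\kappa_a^{(j)}$ equals
$2\bm k^{(a)}\cdot\bm k^{(a+j)}$ plus products whose orders differ by
less than $j$. So in our range of weights the scalars are freely
generated by the $\kappa_a^{(j)}$, of weight $2a+2+j$. By (\ref{N}),
the scalars of weight $j$ form a space of dimension $N_j$.

We use the standard fact \cite{O} that a differential polynomial
without constant term, whose integral vanishes for all compactly
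supported arguments, is the derivative of a unique differential
polynomial without constant term. By uniqueness, the primitive of a
covariant polynomial is covariant.

\vspace{2mm} \noindent\textbf{Lemma.} \textit{If a local tensor $T$ of
positive weight has $\int T\,d\tau=0$ on every world line, then
$T=\dot U$, where $U$ is local and vanishes on straight segments.}

\vspace{2mm}

\noindent Indeed, replace $\bm k$ by $\lambda\bm k$. The frame is then
constant up to $O(\lambda)$. Hence the part of lowest degree in $\bm k$
of the components of $T$ has zero integral, and it is the derivative of
the components of a local tensor $U_0$. The tensor $T-\dot U_0$
satisfies the same hypothesis, and its lowest degree is higher. The
degree cannot exceed the weight, so the process ends.

Let $\Phi$ be neutral. The Lemma gives $\Phi=\dot p$. Integration by
parts gives $\int u\wedge p\,d\tau=0$, so $u\wedge p=-\dot S$. These
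are the usual equations for momentum and internal angular momentum
(compare \cite{B,Y}). Write
\[
p=Eu+p_ie_i,\qquad S=g_i\,u\wedge e_i+\tfrac12S_{ij}\,e_i\wedge e_j .
\]
In components, $u\wedge p=-\dot S$ and $u\cdot\dot p=0$ become
\begin{equation}\label{sys}
\begin{gathered}
p_j=-\dot g_j-k_iS_{ij},\qquad \dot S_{ij}=g_ik_j-g_jk_i,\\
\dot E=\bm k\cdot\dot{\bm g},
\end{gathered}
\end{equation}
and the force is $\Phi=(\dot p_i+Ek_i)e_i$. Conversely, let $\bm g$ be
a covariant vector of weight $w-2$ with
\begin{equation}\label{two}
\int(g_ik_j-g_jk_i)\,d\tau=0,\qquad \int\bm g\cdot\dot{\bm k}\,d\tau=0
\end{equation}
identically. Then (\ref{sys}) determines $S_{ij}$, $E$, $p_j$ and a
neutral force. For $w=2$ we have $\bm g=0$ and $\Phi=0$, so assume from
now on that $w\geq3$.

The work of $\Phi$ has a simple expression in terms of $\bm g$. Since
$\Phi\cdot u=0$, we may parametrize the varied world lines by proper
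time. Then $\delta u=\eta_ie_i$ and
$\delta e_i=\eta_iu+\theta_{ij}e_j$, with $\theta_{ij}$ antisymmetric.
Commuting $\delta$ with $\partial$ gives
\[
\delta k_j=\dot\eta_j-k_i\theta_{ij},\qquad
\dot\theta_{ij}=k_i\eta_j-k_j\eta_i .
\]
Using (\ref{sys}) and integrating by parts, we find
\begin{align}
W_\Phi&=\int p_j\eta_j\,d\tau
=\int\big(g_j\dot\eta_j-\tfrac12S_{ij}\dot\theta_{ij}\big)d\tau\nonumber\\
&=\int g_j(\dot\eta_j-k_i\theta_{ij})\,d\tau
=\int\bm g\cdot\delta\bm k\,d\tau .\label{work}
\end{align}
As $\delta\bm k$ is arbitrary, $\Phi$ determines $\bm g$.

Next we solve the first condition in (\ref{two}). Write
$\bm g=\mathcal D\bm k$, where $\mathcal D$ is a differential operator
whose coefficients are local scalars. It is unique, because the vectors
$\bm k^{(a)}$ involved are generically independent. Take
$k_1=\lambda\varphi_1$ and $k_2=\lambda\varphi_2$, with the other $d-3$
components arbitrary. At order $\lambda^2$ the condition says that
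\[
\int(\varphi_2\mathcal D\varphi_1-\varphi_1\mathcal D\varphi_2)\,d\tau=0 ,
\]
with $\mathcal D$ evaluated at $k_1=k_2=0$. Scalars are determined by
this restriction, so $\mathcal D$ is formally self-adjoint.
Self-adjointness is clearly also sufficient. Subtracting leading terms
one after another, we get
$\mathcal D=2\sum_a(-\partial)^aA_a\partial^a$, with unique scalars
$A_a$ of weight $w-3-2a$. Now (\ref{work}) and the second condition in
(\ref{two}) become
\begin{equation}\label{A}
W_\Phi=\int\sum_aA_a\,\delta\kappa_a\,d\tau ,\qquad
\sum_aA_a\dot\kappa_a=\dot H
\end{equation}
for some local scalar $H$. Neutral forces are thus in one-to-one
correspondence with the families $(A_a)$ that satisfy the second
equation. In $d=8$, for example, the only candidate is
$A_0\propto\dot\kappa_0$, and $\dot\kappa_0^2$ is not a total
derivative. This disposes of the two free parameters of \cite{MM}.

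To solve (\ref{A}) in general, let $Y_\alpha$ run over the generators
$\kappa_a^{(j)}$, and define polynomials $B_\alpha$ by
\[
\sum_aA_a\,\delta\kappa_a-\delta H=\sum_\alpha B_\alpha\,\delta Y_\alpha .
\]
Then $\sum B_\alpha\dot Y_\alpha=0$. The $\dot Y_\alpha$ are distinct
free generators, and every linear relation among distinct variables
with polynomial coefficients is a combination of the trivial ones
(exactness of the Koszul complex). Hence
$B_\alpha=\sum_\beta\Omega_{\alpha\beta}\dot Y_\beta$, with
$\Omega_{\alpha\beta}$ polynomial and antisymmetric. It follows that
$W_\Phi-\delta\int H\,d\tau$ is a sum of terms
\[
\Gamma_1=\int I_1(\dot I_2\,\delta I_3-\dot I_3\,\delta I_2)\,d\tau ,
\]
with $w_1+w_2+w_3=w-2$. Define $\Gamma_2$ and $\Gamma_3$ by cyclic
permutation. Integration by parts gives
\begin{align*}
\Gamma_2-\Gamma_1&=\delta\int I_1I_2\dot I_3\,d\tau ,\\
\Gamma_3-\Gamma_1&=-\delta\int I_1I_3\dot I_2\,d\tau .
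\end{align*}
The expression (\ref{det}) equals $\sum_jw_j\Gamma_j$, which is
therefore $(w-2)\Gamma_1$ plus a total variation. So every neutral
force is a Lagrangian force plus a sum of determinant forces. The
converse holds because scalars are Poincar\'e invariant.

Under the dilatation $\delta I_j=-w_jI_j$, so the determinant in
(\ref{det}) vanishes, whereas
\begin{equation}\label{vir}
W_{\Phi_L}(x)=(2-w)\int L\,d\tau .
\end{equation}
This vanishes on all world lines only if $\int L\,d\tau$ does, that is,
only if $\Phi_L=0$. The decomposition is thus direct, and part (a) is
proved.

For part (b), the families $(A_a)$ form a space of dimension
$N_{w-3}+N_{w-5}+\cdots$. Consider the map that sends $(A_a)$ to
$\sum A_a\dot\kappa_a$ modulo total derivatives. The ideal generated by
the $\kappa_a^{(j)}$ with $j\geq1$ has dimension $N_w-\nu_w$ in weight
$w$. It contains the total derivatives, which form a space of dimension
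$N_{w-1}$. By integration by parts, each of its elements is of the form
$\sum A_a\dot\kappa_a$ up to a total derivative. The map therefore has
rank $N_w-\nu_w-N_{w-1}$, and its kernel has dimension $m_w$. By
(\ref{vir}), $\Phi_L=0$ exactly when $L$ is a total derivative. So the
Lagrangian forces form a space of dimension $N_{w-1}-N_{w-2}$, which
proves (b).

For part (c), note that the scalars of weight below four are multiples
of $1$, $\kappa_0$ and $\dot\kappa_0$. If $w_1+w_2+w_3<9$, the
determinant has a zero column or two proportional columns. Hence
\textit{every neutral force of weight $w\leq10$ is Lagrangian.} For
$w\geq11$ take
\[
(I_1,I_2,I_3)=(\kappa_0,\kappa_0^{(j)},\kappa_1),\qquad j=w-10 .
\]
When (\ref{det}) is brought to the form (\ref{A}), the coefficient of
$\delta\kappa_1$ is
\[
A_1=2\kappa_0\kappa_0^{(j+1)}-(j+2)\dot\kappa_0\kappa_0^{(j)}\neq0 .
\]
So \textit{a nonzero determinant force exists in every weight
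$11\leq w\leq d-2$.} Since $N_{w-1}-N_{w-2}$ equals $0,0,1,4$ for
$w=4,6,8,10$, both thresholds follow.

It remains to prove the last statement of (c), and (d). Let $\Phi$ be
any force of weight $w$ with $W_\Phi(x)=0$ on all world lines. For
compactly supported $\zeta$, consider the family
$e^{t_1}(x+t_2\zeta)$. The work along $t_1$ is zero, and the work along
$t_2$ scales as $e^{(2-w)t_1}$. Hence
\begin{equation}\label{curl}
\omega_\Phi(x,\zeta)=(2-w)\,W_\Phi(\zeta).
\end{equation}
The left-hand side is the integral of a bilinear differential
expression in the two variations. We may therefore cut the dilatation
off outside a neighborhood of the support of $\zeta$. If $\omega_\Phi$
vanishes on compactly supported variations, then (\ref{curl}) gives
$\Phi=0$. Applied to a sum of determinant forces, this completes (c).
Applied to $F-F^{LD}$, it gives (d). The Theorem is proved.

The first ambiguities can be written out. In $d=10$ the only one is
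the Lagrangian force with $L=\dot\kappa_0\kappa_1$. In $d=14$ the only
one that survives (D) is a multiple of the force given by (\ref{sys})
with $\bm g=2A_0\bm k-2\partial(A_1\dot{\bm k})$ and
\[
A_0=5\ddot\kappa_0\dot\kappa_1-\kappa_0\dddot{\kappa}_1,\qquad
A_1=\kappa_0\dddot{\kappa}_0-2\dot\kappa_0\ddot\kappa_0 .
\]
As a check, (\ref{A}) holds with
$H=(\dot\kappa_0^2+\kappa_0\ddot\kappa_0)\dot\kappa_1-
\kappa_0\dot\kappa_0\ddot\kappa_1$.

We turn to the Corollary. Its positive statements follow from the
Theorem and from the fact that neutral forces of weight at most ten are
Lagrangian. For the negative ones we must produce the ambiguities from
actual regularizations.

Choose $h=\rho^{(n)}$, where $\rho\geq0$ is smooth, compactly supported
in $(0,\infty)$, and has integral one. This is a smeared point
splitting, and it satisfies (\ref{mom}). Let $\Phi$ be a force of
weight $w=d-2$ or $w=d-3$. Evaluate the regularized field (\ref{Fy}) at
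the point
\[
y=x(\tau)+\epsilon^{w+1}\Phi(\tau),
\]
which tends to the particle as the cutoff is removed. The prescription
is Poincar\'e covariant and reparametrization invariant, and it
contains no length other than $\epsilon$.

The integrand is supported where $s$ is of order $\epsilon$. There the
bracket in (\ref{Fy}) is $O(\epsilon^2)$, and the displacement changes
it by $\epsilon^{w+1}\Phi\,[1+O(\epsilon^2)]$. Since
$\Phi\cdot X=O(\epsilon^2)$, the argument of $h$ changes by
$O(\epsilon^{w+1})$. The force thus changes by
\[
\gamma\,\epsilon^{w+2-d}\,\Phi+O(\epsilon^{w+4-d}),
\]
where
\begin{align*}
\gamma&=c\int_0^\infty z^{-1/2}h\,dz\\
&=c\,\frac{(2n-1)!!}{2^n}\int_0^\infty z^{-n-1/2}\rho\,dz>0 .
\end{align*}
For both values of $w$ the remainder tends to zero. We can therefore
add any neutral force to the finite part, or to the $1/\epsilon$
divergence, without changing the other terms, and the scheme stays
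conservative. Lagrangian forces in $d=10,12$ and determinant forces in
$d\geq14$ give the required examples.

The ambiguity is invisible on the simplest motions. For even $w$ the
Lagrangian has odd weight, so it is a sum of terms $A\dot I$, and
$\delta\int A\dot I\,d\tau=\int(\dot I\,\delta A-\dot A\,\delta I)\,d\tau$.
Both this and (\ref{det}) vanish for variations supported where all
scalars are constant. Thus (P) and (M) fix the force in every even $d$
on any arc of an orbit of a one-parameter Poincar\'e subgroup. For
circular motion, a statement of this kind was made in \cite{MM} using
(P) alone.

Whether symmetries and conservation laws force an equation to be
variational is a question of Takens \cite{T}. It was studied for
translation-invariant polynomial equations by Anderson and Pohjanpelto
\cite{AP}, and moving frames are a standard tool for invariant
variational problems \cite{KO}. The classification above answers this
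question for local forces on a timelike world line in the stated range
of weights. It concerns a massive charge in flat space, and it compares
forces as functions of the world line that carries the current, without
factoring out redefinitions of that line. Nothing in it casts doubt on
the force of \cite{KLS}, which part (d) characterizes in every even
$d\geq6$. It shows that, from $d=14$ on, covariance and the balance of
momentum and angular momentum no longer guarantee that a regularization
reproduces this force, even after all counterterms are allowed.

\end{document}
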